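\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Convex mean curvature flow with contact angle]{Convex mean curvature flow on either side of the right contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
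We study compact convex hypersurfaces of any dimension $n\geq2$ which move by mean curvature in a half-space and meet its boundary at a constant angle $\theta$. For $\theta=\pi/2$ they shrink to round half-points, by the theorems of Huisken and Stahl. We show that this behaviour persists on exactly one side of the right angle. If $\theta$ is acute and larger than a constant depending only on $n$, then every strictly convex hypersurface shrinks to a point and converges after rescaling to a unique, rotationally symmetric, non-spherical lens. No pinching is assumed. For every obtuse angle, some strictly convex hypersurface becomes singular without shrinking to a point, and the convexity estimate of Huisken--Sinestrari and Edelen fails along its flow.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

When a hypersurface moves by mean curvature and its boundary slides along a fixed barrier, the natural boundary condition is that the two meet at a constant angle $\theta$. The resulting \emph{capillary mean curvature flow} is the gradient flow of the energy of a drop resting on the barrier, namely its area minus $\cos\theta$ times the wetted area.

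For $\theta=\pi/2$, the free boundary case, the singularities are well understood. Huisken \cite{Huisken84} proved that closed convex hypersurfaces shrink to round points, and Stahl \cite{Stahl96b} extended this to hypersurfaces meeting a hyperplane or a sphere orthogonally. Hirsch and Li \cite{Hirsch-Li} treated sufficiently convex surfaces on general convex barriers. For mean convex flows, Edelen \cite{Edelen16} extended the convexity estimates of Huisken--Sinestrari \cite{Huisken-Sinestrari}, and a full regularity theory was developed in \cite{EHIZ}.

Much less is known for other angles, even on a flat barrier. Convex curves with acute contact angles shrink to a point and become asymptotic to a self-similar lens, by work of Schn\"urer et al.\ \cite{Lens} and Chen--Guo \cite{Chen-Guo}; see also \cite{Bellettini-Novaga}. In higher dimensions, Freire \cite{Freire} proved short-time existence for graphs and showed that convexity is preserved for acute angles, leaving open whether the diameter tends to zero. Baldi, Haus and Mantegazza \cite{BHM} constructed a rotationally symmetric shrinking lens for $n=2$ and $\theta=\pi/3$. Convergence theorems exist for other capillary flows, such as volume preserving flows \cite{Sinestrari-Weng} and a Gauss curvature flow \cite{MWW}, and for graphs in a cylinder \cite{Altschuler-Wu,GMWW}. We know of no published analogue of Huisken's theorem for the capillary mean curvature flow with $n\geq2$ and $\theta\neq\pi/2$. Our first result is such a theorem (see Section \ref{S:prelim} for the definitions).

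\begin{theorem}
\label{T:acute}
For every $n\geq2$ there is $\theta_n<\pi/2$ such that the following holds for each $\theta\in[\theta_n,\pi/2)$.
\begin{itemize}
\item[(i)] There is exactly one compact strictly convex hypersurface $\mathcal L_\theta\subset\R^{n+1}_+$ with contact angle $\theta$ which satisfies $H=\ip{x}{\nu}$. It is rotationally symmetric.
\item[(ii)] Let $\Sigma_0\subset\R^{n+1}_+$ be any compact strictly convex hypersurface with contact angle $\theta$. Its capillary mean curvature flow $\Sigma_t$ exists on a finite maximal interval $[0,T)$, stays strictly convex, and shrinks to a point $p\in\partial\R^{n+1}_+$. Moreover,
\[
\frac{\Sigma_t-p}{\sqrt{2(T-t)}}\longrightarrow\mathcal L_\theta\qquad\text{smoothly as }t\to T.
\]
\end{itemize}
\end{theorem}

The angle $\theta_n$ does not depend on $\Sigma_0$, which may be arbitrarily long and thin. For this reason Theorem \ref{T:acute} does not follow from the free boundary case by continuity. In fact it is false on the other side of $\pi/2$. Let $\lambda_1$ denote the smallest principal curvature.

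\begin{theorem}
\label{T:obtuse}
For every $n\geq2$ and every $\theta\in(\pi/2,\pi)$ there is a compact strictly convex hypersurface of revolution with contact angle $\theta$ whose flow has the following properties.
\begin{itemize}
\item[(i)] It has $H>0$ and becomes singular at a finite time $T$, but it does not shrink to a point.
\item[(ii)] There is $\epsilon_0>0$ such that $\lambda_1+\epsilon_0H$ is not bounded from below as $t\to T$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) says that the convexity estimate $\lambda_1\geq-\epsilon H-C(\epsilon)$ of \cite{Huisken-Sinestrari,Edelen16} fails for every obtuse angle, even for convex initial data on a flat barrier. The mean convex, asymptotically conical shrinking ends of Kleene and M{\o}ller \cite{Kleene-Moller} are natural candidates for the singularity model. We do not identify the model here.
\end{remark}

\begin{remark}
The lens $\mathcal L_\theta$ is not a spherical cap, because $\ip{x}{\nu}$ is not constant on a cap with $\theta\neq\pi/2$. Thus the flow does not become umbilic, and there can be no improving pinching estimate of the kind used in \cite{Huisken84,Stahl96b,Hirsch-Li}.
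\end{remark}

We now describe the proof of Theorem \ref{T:acute}. As in \cite{Hirsch-Li}, the difficulty lies in the boundary derivative of the second fundamental form. If $N$ is the outward conormal and $\kappa$ is a principal curvature in a direction tangent to the boundary, then
\[
\nabla_N\Big(\frac{H}{\kappa}\Big)=H\cot\theta .
\]
For acute angles this has the wrong sign for the maximum principle. The error terms caused by a curved barrier are of lower order, and Hirsch and Li control them by perturbing the second fundamental form. The term above is scale invariant and cannot be treated in that way. However small $\cot\theta$ is, it acts at every scale, and it could drive the solution towards a cylinder. On a cylinder $H/\lambda_1$ is infinite, and its perturbations correspond to the neutral modes of the rescaled flow (compare \cite{ADS}).

We show that a competing interior effect is stronger. Let $A$ be the second fundamental form and consider $F=|HA^{-1}|$, which is comparable to $H/\lambda_1$. Its evolution equation contains a good gradient term $P$, which may vanish at individual points. The key observation is that the \emph{average} of $P$ near a cylinder is bounded below by a dimensional constant, no matter how large $F$ is. This follows from a divergence identity for the vector field $A^{-1}\nabla H$. A barrier confines the maxima of $F$ to a bounded region of the rescaled flow. There the weak Harnack inequality lets us play the average of $P$ against the boundary term, and we obtain a bound for $F$. The same argument applies to self-shrinkers and leads to the uniqueness of $\mathcal L_\theta$.

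Our result has two limitations. The angle $\theta_n$ comes from a compactness argument and is not explicit, and we do not decide whether Theorem \ref{T:acute} holds for all acute angles. We also treat only flat barriers.

The paper is organized as follows. Section \ref{S:prelim} collects the evolution equations and boundary derivatives. In Section \ref{S:convexity} we adapt some classical estimates for convex flows, and in Section \ref{S:rescaled} we study the limits of the rescaled flow. Section \ref{S:function} introduces $F$ and establishes its pointwise properties. The pinching estimate is proved in Section \ref{S:pinching}, and Theorem \ref{T:acute} follows in Section \ref{S:convergence}. Section \ref{S:obtuse}, which depends only on Section \ref{S:prelim}, proves Theorem \ref{T:obtuse}.

\section{Preliminary results}
\label{S:prelim}

\subsection{Capillary hypersurfaces}

We write points of $\R^{n+1}$ as $x=(x',z)$ with $x'\in\R^n$. Let $\R^{n+1}_+=\{z\geq0\}$, $\Pi=\{z=0\}$ and $e=(0,1)$. Vectors in $\Pi$ are called \emph{horizontal}. A \emph{half-ball} is the intersection of $\R^{n+1}_+$ with a ball centered on $\Pi$.

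\begin{definition}
A smooth hypersurface $\Sigma\subset\R^{n+1}_+$ with unit normal $\nu$ is \emph{capillary with contact angle $\theta\in(0,\pi)$} if $\Sigma\cap\Pi=\partial\Sigma\neq\emptyset$ and $\ip{\nu}{e}=\cos\theta$ along $\partial\Sigma$. It is \emph{convex} if, together with a region $\Omega\subset\Pi$, it bounds a closed convex set $K$ with outward normal $\nu$. It is \emph{strictly convex} if in addition $A>0$.
\end{definition}

Here $A(u,v)=\ip{D_u\nu}{v}$ and $H=\Tr A$. We identify $2$-tensors with endomorphisms and write $S:S'=\Tr(SS')$. We put
\[
s=\ip{x}{\nu},\qquad x^T=x-s\nu,\qquad \nu_z=\ip{\nu}{e}.
\]
Along $\partial\Sigma$ let $N$ be the outward unit conormal and let $\beta=A(N,N)$. Then $e=\cos\theta\,\nu-\sin\theta\,N$, and so
\begin{equation}
\label{E:N-position}
\nabla_Nz=-\sin\theta,\qquad \ip{v}{N}=\cot\theta\,\ip{v}{\nu}\ \text{ for horizontal $v$},\qquad \ip{x}{N}=s\cot\theta .
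\end{equation}

\begin{lemma}
\label{L:N-A}
Along $\partial\Sigma$ we have $AN=\beta N$, and for $u,v$ tangent to $\partial\Sigma$,
\[
(\nabla_NA)(u,v)=\cot\theta\,(\beta A-A^2)(u,v).
\]
\end{lemma}

\begin{proof}
Differentiating $e=\cos\theta\,\nu-\sin\theta\,N$ in the direction $u$ gives $D_uN=\cot\theta\,Au$. Since $D_uN\perp N$, we get $A(u,N)=0$. We differentiate $A(v,N)=0$ along $\partial\Sigma$ and use the Codazzi equation to obtain
\[
(\nabla_NA)(u,v)=(\nabla_uA)(v,N)=\beta\ip{v}{\nabla_uN}-A(v,\nabla_uN).
\]
This is the stated formula.
\end{proof}

Suppose that $\theta<\pi/2$ and that $\Sigma$ is compact and strictly convex. Its Gauss map is then a diffeomorphism onto the cap $\cC_\theta=\{\nu\in\mathbb S^n:\nu_z\geq\cos\theta\}$, and we may regard $s$ as a function on $\cC_\theta$. With $\bar g$ the round metric, we have
\begin{equation}
\label{E:support}
b:=\bar\nabla^2s+s\bar g=A^{-1}>0\ \text{ in }\cC_\theta,\qquad \bar\nabla_Ns=s\cot\theta\ \text{ on }\partial\cC_\theta .
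\end{equation}
Conversely, every function satisfying \eqref{E:support} is the support function of such a hypersurface; see \cite{MWWX} or \cite[Section 2]{MWW}.

\subsection{Capillary mean curvature flow}
\label{SS:flow}

A family of capillary hypersurfaces $\Sigma_t$ with fixed angle $\theta$ is a \emph{capillary mean curvature flow} if its normal velocity is $-H\nu$. Written as a graph in coordinates in which $\Pi$ is a coordinate hyperplane, this is a quasilinear parabolic equation with an oblique boundary condition. We use the following standard consequences of the theory of such problems \cite{Lieberman}; see also \cite{Stahl96a,Freire}.

A compact smooth initial hypersurface has a unique flow on a maximal interval $[0,T)$. It is $C^2$ up to $t=0$ and smooth for $t>0$. A bound for $|A|$ on a parabolic neighborhood gives bounds for all derivatives of $A$ on a smaller one, up to the boundary, uniformly for $\theta$ in compact subsets of $(0,\pi)$. In particular, $|A|$ is unbounded if $T<\infty$.

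Let $D_t$ be the covariant time derivative along normal trajectories. By \cite{Huisken84},
\begin{equation}
\label{E:evolution}
\begin{gathered}
(D_t-\Delta)x=0,\qquad D_t\nu=\nabla H,\qquad (D_t-\Delta)\nu=|A|^2\nu,\\
D_tA=\nabla^2H+HA^2,\qquad (D_t-\Delta)A=|A|^2A,\qquad (D_t-\Delta)H=|A|^2H .
\end{gathered}
\end{equation}
Since the boundary stays in $\Pi$, it moves with velocity $-H\nu-H\cot\theta\,N$.

\begin{lemma}
\label{L:N-H}
Along $\partial\Sigma_t$, for $t>0$,
\[
\nabla_N\nu_z=-\beta\sin\theta,\qquad \nabla_NH=\beta H\cot\theta,\qquad (\nabla_NA)(N,N)=|A|^2\cot\theta .
\]
\end{lemma}

\begin{proof}
We have $\nabla_N\nu_z=\ip{AN}{e}=-\beta\sin\theta$. Differentiating $\nu_z=\cos\theta$ along the motion of the boundary gives $\ip{\nabla H}{e}=H\cot\theta\,\nabla_N\nu_z$, which is the second formula. The third follows by subtracting the trace of the formula in Lemma \ref{L:N-A}.
\end{proof}

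\begin{notation}
We write $C$ and $c$ for positive constants which may change from line to line. They depend only on $n$ unless we say otherwise.
\end{notation}

\section{Preservation of convexity and speed bounds}
\label{S:convexity}

In this section and the next, $\theta\in(0,\pi/2)$ and $\Sigma_0$ is compact and strictly convex. After a small shift of time we may assume that the flow is smooth on $[0,T)$. The three lemmas below adapt arguments of Freire \cite{Freire}, of Hamilton \cite{Hamilton} and Andrews \cite{Andrews}, and of Tso \cite{Tso}, respectively.

\begin{lemma}
\label{L:convex}
The flow remains strictly convex, and $T<\infty$.
\end{lemma}

\begin{proof}
Consider an interval $[0,t_1]$ on which $A>0$, and let $\epsilon>0$. Suppose that $\lambda_1+\epsilon(t-z)$ attains its minimum over this interval at a positive time. At an interior point this contradicts \eqref{E:evolution}. At a boundary point we can choose a unit eigenvector $v$ for $\lambda_1$ which is either tangent to $\partial\Sigma$ or equal to $N$. Lemmas \ref{L:N-A} and \ref{L:N-H} give $(\nabla_NA)(v,v)\geq0$ in both cases. Since $\nabla_N(-\epsilon z)>0$, the point is not a minimum. Letting $\epsilon\to0$, we see that $\lambda_1\geq\min_{\Sigma_0}\lambda_1$. Finally, $\nabla_NH>0$ and $(D_t-\Delta)H\geq H^3/n$, so $T<\infty$.
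\end{proof}

In the Gauss map parametrization the flow reads $\partial_ts=-H=-\Tr b^{-1}$. Hence
\[
\partial_tH=LH,\qquad\text{where}\quad Lf:=A^2:(\bar\nabla^2f+f\bar g).
\]
The functions $H$ and $\partial_tH$ satisfy the boundary condition in \eqref{E:support}, because it is linear and independent of time.

\begin{lemma}
\label{L:Harnack}
For each $\nu\in\cC_\theta$, the function $\sqrt t\,H(\nu,t)$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $\dot b=\partial_tb$. Differentiating twice and using the Cauchy--Schwarz inequality, we get
\[
\partial_t^2H=L(\partial_tH)+2\Tr(A\dot bA\dot bA)\geq L(\partial_tH)+2(\partial_tH)^2/H .
\]
So $Q=\partial_tH/H$ satisfies $\bar\nabla_NQ=0$ and
\[
\partial_tQ\geq A^2:\bar\nabla^2Q+2A^2(\bar\nabla\log H,\bar\nabla Q)+2Q^2 .
\]
The maximum principle gives $Q\geq-1/(2t)$.
\end{proof}

\begin{lemma}
\label{L:inradius}
The body $K_t$ contains no half-ball of radius larger than $\sqrt{2n(T-t)}$.
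\end{lemma}

\begin{proof}
Suppose that it does, and take the center as the origin. Let $r(t)=\min_{\cC_\theta}s(\cdot,t)$. As long as $r>0$, the minimum is attained in the interior by \eqref{E:support}. There $b\geq r\bar g$, so $(r^2)'\geq-2n$. It follows that $s\geq2a$ up to time $T$, for some $a>0$.

The function $Q=H/(s-a)$ has $\bar\nabla_NQ<0$. We have $(\partial_t-L)(s-a)=a|A|^2-2H$, and so at a spatial maximum of $Q$,
\[
\partial_tQ\leq Q^2\big(2-a|A|^2/H\big)\leq Q^2\big(2-a^2Q/n\big).
\]
Thus $|A|\leq H$ stays bounded, which contradicts the maximality of $T$.
\end{proof}

The wetted regions $\Omega_t$ are compact and nested. We choose a point $p$ in their intersection and translate it to the origin, so that $s>0$ on $[0,T)$. Lemma \ref{L:Harnack} then gives
\begin{equation}
\label{E:speed}
s(\nu,t)\geq\int_t^TH(\nu,t')\,dt'\geq(T-t)\sqrt{t/T}\,H(\nu,t).
\end{equation}

\section{The rescaled flow and its limits}
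\label{S:rescaled}

We dilate $\Sigma_t$ by $(2(T-t))^{-1/2}$ and use the time $\tau=-\frac12\log(T-t)$. Until the end of Section \ref{S:convergence}, all geometric quantities refer to the rescaled flow $\Sigma_\tau$. We write $D_\tau$ for the covariant derivative along the rescaled normal trajectories, which have velocity $x-H\nu$. Then
\begin{equation}
\label{E:rescaled}
(D_\tau-\Delta)x=x,\qquad (D_\tau-\Delta)H=(|A|^2-1)H,\qquad D_\tau A+A=\nabla^2H+HA^2 .
\end{equation}
For any function $f$,
\begin{equation}
\label{E:transport}
\frac{d}{d\tau}\int_{\Sigma_\tau}f=\int_{\Sigma_\tau}\big(D_\tau f+(n-H^2)f\big)-\cot\theta\int_{\partial\Sigma_\tau}fH .
\end{equation}
By \eqref{E:speed}, there is $\tau_0$ such that
\begin{equation}
\label{E:H<3s}
|A|\leq H\leq3s\leq3|x|\qquad\text{for }\tau\geq\tau_0 .
\end{equation}
By Lemma \ref{L:inradius}, $K_\tau$ contains no half-ball of radius larger than $\sqrt n$. On the other hand, all normals lie in $\cC_\theta$, so
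\begin{equation}
\label{E:height}
\text{if $(x',z)\in K_\tau$, then $K_\tau$ contains the half-ball of radius $z\cos\theta$ about $(x',0)$.}
\end{equation}
In particular $z\leq\sqrt n/\cos\theta$ on $\Sigma_\tau$.

Let $\gamma=e^{-|x|^2/2}$. Integrating $\dv(\gamma x^T)=(n-Hs-|x^T|^2)\gamma$ and using \eqref{E:transport}, we obtain the capillary form of Huisken's monotonicity formula \cite{Huisken90}:
\begin{equation}
\label{E:monotone}
\frac{d}{d\tau}\Big(\int_{\Sigma_\tau}\gamma-\cos\theta\int_{\Omega_\tau}\gamma\Big)=-\int_{\Sigma_\tau}(H-s)^2\gamma .
\end{equation}
The boundary terms cancel because $\partial\Omega_\tau$ moves in $\Pi$ with normal speed $(s-H)/\sin\theta$. The quantity in parentheses is at least $-(2\pi)^{n/2}$.

\begin{definition}
Let $\cS_\theta$ be the set of convex capillary hypersurfaces with contact angle $\theta$, compact or not, such that $H=s>0$, $\nu_z\geq\cos\theta$, and $K$ contains no half-ball of radius larger than $\sqrt n$.
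\end{definition}

The elements of $\cS_\theta$ are static solutions of the rescaled flow, and they satisfy \eqref{E:height}. By Lemma \ref{L:inradius}, $\cS_\theta$ contains every compact strictly convex capillary hypersurface with $H=s$.

\begin{lemma}
\label{L:distance}
Let $d(\tau)=\dist(0,\partial\Sigma_\tau)$. It is impossible that $d(\tau)>2\sqrt n$ for all large $\tau$. Likewise, $\dist(0,\partial\Sigma)\leq2\sqrt n$ for every $\Sigma\in\cS_\theta$.
\end{lemma}

\begin{proof}
Otherwise $\Sigma_\tau\cap\{|x'|^2\leq4n\}$ is compact and disjoint from $\Pi$ for all large $\tau$. The function $\psi=e^{\tau/2}(4n-|x'|^2)$ satisfies $(D_\tau-\Delta)\psi\leq\psi$ on this set, while $(D_\tau-\Delta)z=z$. Hence $z\geq\epsilon\psi$ for some $\epsilon>0$ and all large $\tau$. At $x'=0$ this contradicts the height bound. The same argument applies to static solutions.
\end{proof}

\begin{proposition}
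\label{P:limits}
Every sequence $\tau_i\to\infty$ has a subsequence along which the flows $\sigma\mapsto\Sigma_{\tau_i+\sigma}$ converge locally smoothly, in space and in $\sigma\in\R$, to a static solution $\Sigma\in\cS_\theta$.
\end{proposition}

\begin{proof}
Assume first that $d(\tau_i)$ is bounded. By \eqref{E:H<3s} we have $|d'|\leq2d/\sin\theta$, so $d(\tau_i+\sigma)$ is bounded for bounded $\sigma$. Near a closest boundary point the curvature is bounded, and so the hypersurface reaches a definite height. By \eqref{E:height}, $K_{\tau_i+\sigma}$ then contains a half-ball of definite size at bounded distance from the origin. Therefore a subsequence of these convex sets converges to convex sets with interior. The convergence of the hypersurfaces is locally smooth by \eqref{E:H<3s} and Section \ref{SS:flow}.

By \eqref{E:monotone}, the limit is static and has $H=s\geq0$. The strong maximum principle and Hopf's lemma, applied to \eqref{E:rescaled} and Lemma \ref{L:N-H}, show that $H>0$ or $H\equiv0$. In the second case the limit would be a half-hyperplane, which violates the height bound. Thus the limit lies in $\cS_\theta$.

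It remains to bound $d$. If $\limsup d>3\sqrt n$, then by Lemma \ref{L:distance} and continuity there are $\tau_i\to\infty$ with $d(\tau_i)=3\sqrt n$. The corresponding limit contradicts the second statement of Lemma \ref{L:distance}.
\end{proof}

\begin{lemma}
\label{L:compact}
If $\Sigma\in\cS_\theta$ is strictly convex, then it is compact.
\end{lemma}

\begin{proof}
Otherwise $K$ contains a ray. Its direction $v$ is horizontal by the height bound, and $f=\ip{\nu}{v}\leq0$ on $\Sigma$. On a static solution we have $\nabla H=Ax^T$ and
\[
\Delta H-\ip{x}{\nabla H}+|A|^2H=H,\qquad \Delta f-\ip{x}{\nabla f}+|A|^2f=0 .
\]
Both $H$ and $f$ satisfy the boundary condition $\nabla_Nu=\beta u\cot\theta$. All terms grow at most polynomially, so Green's identity gives $\int_\Sigma Hf\gamma=0$. Hence $f\equiv0$, which is incompatible with $A>0$.
\end{proof}

By a \emph{half-cylinder} we mean the part in $\R^{n+1}_+$ of a rotated copy of $\mathbb S^k(\sqrt k)\times\R^{n-k}$, $1\leq k\leq n$, which is symmetric under reflection in $\Pi$. For $k=n$ this is a hemisphere. Half-cylinders are connected, and $H=s=\sqrt k$ on them.

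\begin{proposition}
\label{P:right-angle}
If $\theta_j\uparrow\pi/2$ and $\Sigma^j\in\cS_{\theta_j}$, then a subsequence converges locally smoothly to a half-cylinder.
\end{proposition}

\begin{proof}
We have $|A|\leq|x|$, and by Lemma \ref{L:distance} we can choose bounded base points on $\partial\Sigma^j$. A subsequence converges to a complete connected immersed hypersurface $\Sigma^\infty$ with $A\geq0$ and $H=s$, which meets $\Pi$ orthogonally. As before, $H>0$ or $H\equiv0$.

If $H>0$, the limit of the sets $K^j$ has interior, so the convergence has multiplicity one. The double of $\Sigma^\infty$ is a smooth complete embedded self-shrinker with $H>0$ and polynomial volume growth. By the theorem of Huisken \cite{Huisken90} and Colding--Minicozzi \cite[Theorem 0.17]{CM}, the only such hypersurfaces are the $\mathbb S^k(\sqrt k)\times\R^{n-k}$.

Suppose that $H\equiv0$. After a rotation, $\Sigma^\infty=\{x_1=0,\ z\geq0\}$ with normal $\partial_{x_1}$. Write $y=(x_2,\dots,x_n,z)$ and let $G=\{|y|\leq R,\ z\geq0\}$ with $R=2\sqrt n$. For large $j$, the projection of $K^j$ to the $y$-coordinates contains a neighborhood of $G$ in $\{z\geq0\}$. The direction $-\partial_{x_1}$ is not a recession direction of $K^j$, since otherwise $K^j$ would contain a half-ball of radius $R$. So over $G$ we have $K^j=\{-f_-\leq x_1\leq f_+\}$ with smooth concave functions $f_\pm$.

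The equation $H=s$ reads $-a^{kl}\partial_k\partial_lf_\pm=f_\pm-\ip{y}{Df_\pm}$, where $0<(a^{kl})\leq I$. The boundary condition gives $\partial_zf_\pm<0$. By concavity, the width $w=f_++f_->0$ therefore satisfies
\[
\Delta w-\ip{y}{Dw}+w\leq0\ \text{ in }G,\qquad \partial_zw<0\ \text{ on }\{z=0\}.
\]
The function $\psi=R^2-|y|^2$ satisfies $\Delta\psi-\ip{y}{D\psi}+\psi=R^2-2n+|y|^2>0$, and $\partial_z\psi=0$ on $\{z=0\}$. So the positive minimum of $w/\psi$ can be attained neither in the interior of $G$ nor on $\{z=0\}$. This is a contradiction.
\end{proof}

\section{The pinching function}
\label{S:function}

On a strictly convex solution of the rescaled flow we define
\[
m=\frac AH,\qquad M=m^{-1},\qquad F=|M|,\qquad B=\frac{M^2}{F^2},\qquad \eta=\nabla\log H,\qquad \xi=M\eta .
\]
Thus $H/\lambda_1\leq F\leq\sqrt n\,H/\lambda_1$, $\Tr m=\Tr B=1$, and $\xi=A^{-1}\nabla H$. We use the operator
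\[
\cH=D_\tau-\Delta-2\nabla_\eta ,
\]
for which $\cH m=0$ by \eqref{E:evolution}. At a given point we work in an orthonormal frame which diagonalizes $m$. We denote the eigenvalues of $m$ and $M$ by $m_i$ and $M_i$, and we put $a_i=M_i/F$. Then $0<a_i\leq1$, $\sum a_i^2=1$ and $a_im_i=1/F$. The good gradient term is
\[
P:=2\sum_{i,j,k}a_im_j(\nabla_kM_{ij})^2=2\sum_{i,j,k}a_iM_i^2M_j(\nabla_km_{ij})^2 .
\]

\begin{lemma}
\label{L:F}
We have $\cH F\leq-P$, and $\nabla_NF\leq\sqrt n\,H\cot\theta$ along $\partial\Sigma$.
\end{lemma}

\begin{proof}
From $\cH m=0$ we get $\cH M=-2\sum_k(\nabla_kM)\,m\,(\nabla_kM)$. Hence
\[
\cH F=\frac{M:\cH M}{F}-\frac{|\nabla M|^2-|\nabla F|^2}{F}\leq-P .
\]
Along $\partial\Sigma$, Lemmas \ref{L:N-A} and \ref{L:N-H} show that $\nabla_Nm=-H\cot\theta\,m^2$ on $T\partial\Sigma$ and that $(\nabla_Nm)(N,N)\geq0$. The tensor $M$ is block diagonal, so $\nabla_NM=H\cot\theta\,I$ on $T\partial\Sigma$ and $(\nabla_NM)(N,N)\leq0$. Therefore $\nabla_NF\leq H\cot\theta\sum a_i\leq\sqrt n\,H\cot\theta$.
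\end{proof}

\begin{lemma}
\label{L:P}
There is $F_0=F_0(n)$ such that, wherever $F\geq F_0$,
\begin{gather}
P\geq\tfrac32\big(B(\xi,\xi)+m(\xi,\xi)\big)\geq\tfrac32|\eta|^2,\label{E:P-lower}\\
|\xi|^2\leq F^{2/3}P,\qquad |\nabla B|^2+|\nabla\log F|^2\leq CP/F .\label{E:P-errors}
\end{gather}
\end{lemma}

\begin{proof}
By the Codazzi equation, $\nabla_km_{ij}+m_{ij}\eta_k$ is totally symmetric. Consequently
\[
\sum_j\nabla_jm_{ij}=(1-m_i)\eta_i,\qquad \nabla_im_{ij}-\nabla_jm_{ii}=m_i\eta_j\quad(j\neq i).
\]
Fix $i$. In the sum $\sum_{j,k}M_i^2M_j(\nabla_km_{ij})^2$ we keep the terms with $k=j$, and for each $j\neq i$ the two terms containing $\nabla_im_{ij}$ and $\nabla_jm_{ii}$. These terms are distinct. By the Cauchy--Schwarz inequality and $\sum m_j=1$,
\begin{gather*}
\sum_jM_i^2M_j(\nabla_jm_{ij})^2\geq(1-m_i)^2\xi_i^2,\\
M_i^2\big(M_j(\nabla_im_{ij})^2+M_i(\nabla_jm_{ii})^2\big)\geq\frac{\eta_j^2}{m_i+m_j}=\frac{m_j\xi_j^2}{1+a_j/a_i}.
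\end{gather*}
We multiply by $a_i$ and sum over $i$. Note that $a_i(1-m_i)^2\geq a_i^2-2a_im_i$, and that
\[
\sum_{i\neq j}\frac{a_i}{1+a_j/a_i}\geq\sum_ia_i^2\Big(1-\frac{a_j}{a_i}\Big)\geq1-na_j .
\]
Since $a_jm_j=1/F$, we obtain
\[
\frac P2\geq\sum_j\Big(a_j^2+m_j-\frac{n+2}{F}\Big)\xi_j^2 .
\]
Moreover $a_j^2+m_j=a_j^2+(a_jF)^{-1}\geq F^{-2/3}$. For large $F$ this proves the first inequality in \eqref{E:P-lower} and the bound for $|\xi|^2$. The second inequality in \eqref{E:P-lower} holds because $m(\xi,\xi)=\sum M_j\eta_j^2$ and $M_j\geq1$.

Finally, $m_j\geq1/F$ gives $\sum_{i,j}a_i|\nabla M_{ij}|^2\leq FP/2$. The remaining bounds follow from
\[
\nabla F=\sum_ia_i\nabla M_{ii},\qquad \nabla B_{ij}=\frac{a_i+a_j}{F}\,\nabla M_{ij}-2B_{ij}\nabla\log F .\qedhere
\]
\end{proof}

The next lemma is the source of the lower bound for the average of $P$. The constant $1$ on its right-hand side reflects the shrinking of the solution.

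\begin{lemma}
\label{L:div}
Wherever $F\geq F_0$,
\[
\dv(B\xi)\geq1+D_\tau\log H-\frac{nH^2}{F}-m(\xi,\xi)-\Delta\log F-2\ip{\eta}{\nabla\log F}-CF^{-1/6}P .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D=D_\tau-\nabla_\xi$. Differentiating $A\xi=\nabla H$, and using the Codazzi equation and \eqref{E:rescaled}, we find
\[
\nabla\xi=A^{-1}(\nabla^2H-\nabla_\xi A)=I+A^{-1}\mathcal DA-HA=(1+\mathcal D\log H)I+M\,\mathcal Dm-H^2m .
\]
We contract this with $B$. Here
\[
B:(M\,\mathcal Dm)=-\sum_i\frac{a_i^2}{M_i}\,\mathcal DM_{ii}=-\mathcal D\log F,\qquad B:m\leq\frac nF,\qquad\nabla_\xi\log H=m(\xi,\xi).
\]
Therefore
\[
\dv(B\xi)\geq1+D_\tau\log H-m(\xi,\xi)-\frac{nH^2}{F}-D_\tau\log F+\ip{\xi}{\nabla\log F+\dv B}.
\]
By \eqref{E:P-errors}, the last term is at least $-CF^{-1/6}P$. By Lemma \ref{L:F} and \eqref{E:P-errors}, we also have $\cH\log F\leq|\nabla\log F|^2\leq CP/F$. Substituting this upper bound for $D_\tau\log F$ completes the proof.
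\end{proof}

\section{Pinching estimate for nearly right angles}
\label{S:pinching}

We first construct a barrier which absorbs the boundary term of Lemma \ref{L:F} and keeps the maxima of $F$ in a bounded region. Let
\[
V=\frac{|x|^2}{2}-\frac1{200}\,\frac{zH}{1+zH}.
\]

\begin{lemma}
\label{L:barrier}
Consider a strictly convex solution of the rescaled flow with $H\leq3s$, and assume that $0<\cot\theta<\sin\theta/(200\sqrt n)$. Then $\nabla_N(V-F)>0$ along $\partial\Sigma$, and
\[
\cH(V-F)\geq\cH V+P\geq\frac{|x|^2}{10}-n\qquad\text{wherever }F\geq F_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{E:N-position} we have $\nabla_NV=s\cot\theta+H\sin\theta/200$. Together with Lemma \ref{L:F} this gives the first claim.

Put $w=zH\geq0$. By \eqref{E:rescaled},
\[
\cH\frac{|x|^2}{2}=|x|^2-n-2\ip{x}{\eta},\qquad \cH w=|A|^2w-4H\ip{\nabla z}{\eta}-2w|\eta|^2 .
\]
Since $\nabla w=H\nabla z+w\eta$, it follows that
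\[
\cH\frac{w}{1+w}=\frac{w|A|^2}{(1+w)^2}+\frac{2\big(H^2|\nabla z|^2-2H\ip{\nabla z}{\eta}-w|\eta|^2\big)}{(1+w)^3}\leq3H^2+4H|\eta| .
\]
Using $H\leq3|x|$ and \eqref{E:P-lower}, we conclude that
\[
\cH V+P\geq\tfrac32|\eta|^2-\big(2+\tfrac{12}{200}\big)|x||\eta|+\big(1-\tfrac{27}{200}\big)|x|^2-n\geq\frac{|x|^2}{10}-n .\qedhere
\]
\end{proof}

From now on we integrate with respect to the measure $d\mu=H^2\gamma\,dV$, where $dV$ is the area element of $\Sigma$ or of $\partial\Sigma$. We use the cutoff function
\[
\varphi=q_+^2,\qquad q=1-\frac{|x|^2}{R^2}.
\]

\begin{lemma}
\label{L:average}
There are $c_0>0$ and $R_n$, depending only on $n$, with the following property. Let $\theta_j\uparrow\pi/2$, and let $\Sigma^j_\sigma$, $-j\leq\sigma\leq0$, be strictly convex solutions of the rescaled flow with angles $\theta_j$. Suppose that they converge locally smoothly to a static half-cylinder with $k<n$. Then
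\[
\int_{\Sigma^j_\sigma}\varphi P\,d\mu\geq c_0
\]
for all large $j$, uniformly for $\sigma$ and $R$ in compact subsets of $(-\infty,0]$ and $[R_n,\infty)$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities which tend to zero as $j\to\infty$, uniformly on compact sets. On the limit, $H$ is a positive constant and $\lambda_1=0$. Hence $\eta$, $D_\tau\log H$ and $1/F$ are all $o(1)$.

We multiply the inequality of Lemma \ref{L:div} by $\varphi$ and integrate. With $Y=x^T-2\eta-\nabla\log\varphi$, the divergence theorem gives
\[
\int_\Sigma\varphi\dv(B\xi)\,d\mu=\int_\Sigma\varphi B(\xi,Y)\,d\mu+\int_{\partial\Sigma}\varphi B(\xi,N)\,d\mu .
\]
By Lemma \ref{L:N-H} we have $\ip{\xi}{N}=H\cot\theta_j$. So $B(\xi,N)=B(N,N)H\cot\theta_j$, and the boundary term is $o(1)$. Next, by Lemma \ref{L:F}, \eqref{E:P-errors} and the bound $|\nabla\varphi|\leq C\sqrt\varphi$,
\begin{align*}
\int_\Sigma\varphi\big(\Delta\log F+2\ip{\eta}{\nabla\log F}\big)d\mu
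&=\int_{\partial\Sigma}\varphi\,\frac{\nabla_NF}{F}\,d\mu+\int_\Sigma\ip{\nabla\log F}{\varphi x^T-\nabla\varphi}\,d\mu\\
&\leq o(1)\Big(1+\int_\Sigma\varphi P\,d\mu\Big).
\end{align*}
For any $\Lambda\geq1$ we have $B(\xi,Y)\leq\Lambda B(\xi,\xi)+|Y|^2/(4\Lambda)$. Combining these estimates with \eqref{E:P-lower}, we arrive at
\[
\int_\Sigma\varphi\,d\mu\leq\big(\Lambda+o(1)\big)\int_\Sigma\varphi P\,d\mu+\frac1{4\Lambda}\int_\Sigma\varphi|Y|^2\,d\mu+o(1).
\]
Note that $\varphi|\nabla\log\varphi|^2\leq16|x|^2/R^4$. Up to rotations there are only finitely many half-cylinders. So for $R\geq R_n$ and large $j$ we have $\int\varphi\,d\mu\geq c$ and $\int\varphi|Y|^2d\mu\leq C$. The lemma follows on choosing $\Lambda$ large, depending only on $n$.
\end{proof}

We can now prove the main estimate.

\begin{theorem}
\label{T:pinching}
Let $\theta_j\uparrow\pi/2$, and let $\Sigma^j_\sigma$, $-j\leq\sigma\leq0$, be compact strictly convex solutions of the rescaled flow with angles $\theta_j$ and with $H\leq3s$. Suppose that they converge locally smoothly to a static half-cylinder, and that
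\[
Z_j:=\max_{-j\leq\sigma\leq0}\ \max_{\Sigma^j_\sigma}\,(F-V)
\]
is attained at $\sigma=0$. Then the sequence $Z_j$ is bounded from above.
\end{theorem}

\begin{proof}
Suppose that $Z_j\to\infty$ along a subsequence. The function
\[
U=Z_j+V-F\geq0
\]
vanishes at some point $x_j\in\Sigma^j_0$, and $F(x_j)\geq Z_j-1\to\infty$. By Lemma \ref{L:barrier}, $x_j$ is an interior point. So $\cH U\leq0$ at $x_j$, and the same lemma gives $|x_j|^2\leq10n$. It follows that the limit has $k<n$. We keep the notation $o(1)$ from the previous proof. Let
\[
R=R(\sigma)=R_0e^{-\sigma/2},\qquad u_j(\sigma)=\int_{\Sigma^j_\sigma}U\varphi\,d\mu\geq0,
\]
where $R_0\geq R_n$ is a large dimensional constant to be fixed below.

\vspace{1ex}
\textit{Claim 1: There are $C_1$, independent of $j$, and $\sigma_j\in[-2,-1]$ with $u_j(\sigma_j)\leq C_1$.}
\vspace{1ex}

On compact sets we have $U\geq0$, $\nabla_NU\geq0$ and $\cH U\geq\cH V\geq-C'$, with $C'$ independent of $j$. In coordinates taken from the limit, $\cH$ is uniformly parabolic with uniformly smooth coefficients. We use the weak Harnack inequality \cite{Trudinger}, \cite[Chapter VI]{Lieberman}. It bounds the $L^1$ norm of a nonnegative supersolution on a parabolic cylinder by a multiple of the sum of its infimum on a later cylinder and the size of the inhomogeneous term. By even reflection it also holds at a boundary on which the conormal derivative is nonnegative. The limit is connected, so we can apply this along a finite chain of cylinders starting from $U(x_j,0)=0$. We obtain a uniform bound for $\int_{-2}^{-1}u_j\,d\sigma$, which proves the claim.

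\vspace{1ex}
\textit{Claim 2: If $R_0$ is large, then for every $S>2$ and all large $j$,}
\[
u_j'\geq-\frac{C}{R^2}\,u_j+\frac{c_0}{2}\qquad\text{on }[-S,0].
\]

We differentiate $u_j$ by means of \eqref{E:transport}, and integrate the term $\Delta U+2\ip{\eta}{\nabla U}=H^{-2}\dv(H^2\nabla U)$ by parts twice. This gives
\begin{equation}
\label{E:u'}
u_j'=\int_\Sigma\big(\varphi\,\cH U+U\,\mathcal K\varphi\big)d\mu+\int_{\partial\Sigma}\Big(\varphi\nabla_NU+U\big((s-H)\varphi\cot\theta_j-\nabla_N\varphi\big)\Big)d\mu ,
\end{equation}
where
\[
\mathcal K\varphi=D_\tau\varphi+\Delta\varphi+2\ip{\eta-x}{\nabla\varphi}+\big(2D_\tau\log H-2\ip{x}{\eta}-(H-s)^2\big)\varphi .
\]

We first treat the terms which contain $U$ itself. The coefficient of $\varphi$ in $\mathcal K\varphi$ is $o(1)$. Since $R'=-R/2$, we compute
\begin{align*}
D_\tau q+\Delta q+2\ip{\eta-x}{\nabla q}&=\frac{|x|^2-2n+4s(H-s)-4\ip{x}{\eta}}{R^2}\\
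&=\frac{|x|^2-2n+o(1)}{R^2}.
\end{align*}
Dropping the nonnegative term $2|\nabla q|^2$, we find $\mathcal K\varphi\geq2q_+R^{-2}\big(|x|^2-2n+o(1)\big)$. For large $j$ this is nonnegative where $|x|^2\geq2n+1$. Where $|x|^2\leq2n+1$ we have $q\geq1/2$, if $R_0$ is large. Hence $\mathcal K\varphi\geq-C\varphi/R^2$ everywhere. On the boundary, \eqref{E:N-position} gives
\[
(s-H)\varphi\cot\theta_j-\nabla_N\varphi=q_+\cot\theta_j\Big(\frac{4s}{R^2}+q(s-H)\Big).
\]
This is nonnegative for large $j$, because $s\to\sqrt k$ and $s-H\to0$.

For the remaining terms, Lemma \ref{L:F} gives $\cH U\geq\cH V+P$ and $\nabla_NU\geq\nabla_NV-o(1)$. On the static limit we have $\cH V=-(H^2\gamma)^{-1}\dv(H^2\gamma\nabla V)$. Therefore
\[
\int_\Sigma\varphi\,\cH V\,d\mu+\int_{\partial\Sigma}\varphi\,\nabla_NV\,d\mu=\int_{\Sigma}\ip{\nabla\varphi}{\nabla V}\,d\mu+o(1)\geq-\frac{C}{R^2}-o(1).
\]
Inserting these estimates and Lemma \ref{L:average} into \eqref{E:u'}, we obtain
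\[
u_j'\geq-\frac{C}{R^2}\,u_j+c_0-\frac{C}{R^2}-o(1).
\]
Claim 2 follows once $R_0$ is large enough.

\vspace{1ex}
Finally, $\int_{-\infty}^0R^{-2}d\sigma=R_0^{-2}\leq1$. We integrate the inequality of Claim 2 from $-S$ to $\sigma_j$ and use Claim 1. For large $j$ this gives
\[
0\leq u_j(-S)\leq e^{C}C_1-\frac{c_0}{2}(S-2).
\]
Since $C$ and $C_1$ do not depend on $S$, this is a contradiction for large $S$.
\end{proof}

\section{Convergence to the lens}
\label{S:convergence}

We apply Theorem \ref{T:pinching} twice, first to self-shrinkers and then to the flow.

\begin{proposition}
\label{P:unique}
If $\theta<\pi/2$ is close enough to $\pi/2$, depending only on $n$, then $\cS_\theta$ has at most one compact strictly convex element.
\end{proposition}

\begin{proof}
Let $\theta_j\uparrow\pi/2$, and let $\Sigma^j\in\cS_{\theta_j}$ be compact and strictly convex. By Proposition \ref{P:right-angle}, a subsequence converges to a half-cylinder. Theorem \ref{T:pinching}, applied to these static solutions, shows that $F-V$ is bounded above independently of $j$. So the limit is strictly convex, and it must be the hemisphere of radius $\sqrt n$. By convexity the convergence is then global. If we identify $\cC_{\theta_j}$ with $\cC_{\pi/2}$ by dilating the polar angle, the support functions converge smoothly to the constant $\sqrt n$.

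These support functions are zeros of the map
\[
(\theta,s)\longmapsto\big(s-\Tr(\bar\nabla^2s+s\bar g)^{-1},\ \bar\nabla_Ns-s\cot\theta\big)\in C^\alpha\times C^{1,\alpha},\qquad s\in C^{2,\alpha}.
\]
Its linearization in $s$ at $(\pi/2,\sqrt n)$ is $f\mapsto\big((\bar\Delta f+2nf)/n,\ \bar\nabla_Nf\big)$. The Neumann eigenvalues of the hemisphere have the form $l(l+n-1)$, that is, $0,\ n,\ 2n+2,\dots$. None of them equals $2n$, so the linearization is an isomorphism. By the implicit function theorem, for each $\theta$ near $\pi/2$ there is only one zero near $\sqrt n$. Together with the first paragraph this proves the proposition.
\end{proof}

\begin{proposition}
\label{P:bounded}
If $\theta<\pi/2$ is close enough to $\pi/2$, depending only on $n$, then $F-V$ is bounded above for $\tau\geq\tau_0$ along the rescaled flow of every compact strictly convex hypersurface with contact angle $\theta$.
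\end{proposition}

\begin{proof}
Otherwise there are angles $\theta_j\uparrow\pi/2$ and, for each $j$, a flow on which $Z(\tau)=\max_{\Sigma_\tau}(F-V)$ is unbounded. For fixed $j$, choose $\tau_i\to\infty$ such that
\[
Z(\tau_i)=\max_{\tau_0\leq\tau\leq\tau_i}Z(\tau)\to\infty .
\]
By Proposition \ref{P:limits}, the flows $\Sigma_{\tau_i+\sigma}$ subconverge to some $\Sigma^j\in\cS_{\theta_j}$. By Proposition \ref{P:right-angle}, the $\Sigma^j$ subconverge to a half-cylinder. We now choose $i=i(j)$ sufficiently large and recall \eqref{E:H<3s}. The resulting sequence of flows satisfies the hypotheses of Theorem \ref{T:pinching} and has $Z_j\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:acute}]
Choose $\theta_n$ so that Propositions \ref{P:unique} and \ref{P:bounded} apply. By Lemma \ref{L:convex}, the flow stays strictly convex and $T<\infty$. Let $\Sigma\in\cS_\theta$ be any limit given by Proposition \ref{P:limits}. Proposition \ref{P:bounded} shows that $H/\lambda_1$ is locally bounded on $\Sigma$. So $\Sigma$ is strictly convex, and it is compact by Lemma \ref{L:compact}.

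Starting the flow from a spherical cap, we see in particular that $\cS_\theta$ has a compact strictly convex element $\mathcal L_\theta$. It is unique by Proposition \ref{P:unique}, and hence invariant under rotations about the $z$-axis. This proves (i). For any initial hypersurface, every sequence $\tau_i\to\infty$ has a subsequence along which $\Sigma_{\tau_i}\to\mathcal L_\theta$. The convergence is global because the limit is compact and the hypersurfaces are convex. This proves (ii).
\end{proof}

\section{Obtuse contact angles}
\label{S:obtuse}

We return to the unrescaled flow, and fix $\theta\in(\pi/2,\pi)$. The initial hypersurface will be a drop of unit size which rests on a very small base.

\begin{proof}[Proof of Theorem \ref{T:obtuse}]
Let $k=-\cot\theta>0$ and $a=\frac12\min\{k,1\}$. In this proof, constants may depend on $\theta$. For small $\epsilon>0$ define
\[
r(z)=\ell(z)\sqrt{1-z},\qquad \ell(z)=az+\epsilon+\epsilon\Big(k-a+\frac\epsilon2\Big)\big(1-e^{-z/\epsilon}\big),
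\]
and let $\Sigma_0=\{|x'|=r(z),\ 0\leq z\leq1\}$. The function $\ell$ is positive, increasing and concave. Hence $r''<0$, and $\Sigma_0$ is smooth and strictly convex, also at $z=1$. Since $r'(0)=k$, its contact angle is $\theta$. For small $\epsilon$ we have $r'\geq a/2$ on $[0,\frac14]$. So there is $\delta>0$, independent of $\epsilon$, such that
\begin{equation}
\label{E:slope}
-\nu_z\geq2\delta\qquad\text{on }\Sigma_0\cap\{z\leq\tfrac14\}.
\end{equation}
The flow is rotationally symmetric. It has $H>0$, by the maximum principle applied to \eqref{E:evolution} and Lemma \ref{L:N-H}.

\vspace{1ex}
\textit{Step 1: The singular time satisfies $T\leq C\epsilon^2$.} The boundary is a round sphere of some radius $r_0(t)$. This radius stays positive while the flow is smooth, because $\sin\theta/r_0$ is a principal curvature. Consider
\[
\Phi=|x'|^2-2a^2z^2+(n-1)t .
\]
We have $(D_t-\Delta)\Phi\leq(n-1)-2(n-1)+4a^2\leq0$. Along the boundary, $\nabla_N\Phi=2r_0\cos\theta<0$. Initially $\Phi\leq C\epsilon^2$, since $r\leq az+C\epsilon$. By the maximum principle, $r_0^2+(n-1)t\leq C\epsilon^2$ for all $t<T$.

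\vspace{1ex}
\textit{Step 2: The flow does not shrink to a point.} As $\epsilon\to0$, the hypersurfaces $\Sigma_0$ converge smoothly in $\{z\geq\frac1{32}\}$ to $\{|x'|=az\sqrt{1-z}\}$. We use pseudolocality and interior estimates \cite{Chen-Yin,INS,Ecker-Huisken}. They state that a flow which has no boundary in a ball, and which initially is a graph with small gradient and bounded geometry there, remains such a graph in a smaller ball for a definite time. Comparison with small spheres shows that $\Sigma_t\cap\{z\geq\frac1{16}\}$ stays within distance $C\sqrt t$ of $\Sigma_0$. By Step 1, for small $\epsilon$ the part of $\Sigma_t$ in $\{z\geq\frac18\}$ therefore has bounded curvature and is $C^1$-close to $\Sigma_0$ on all of $[0,T)$. We fix such an $\epsilon$. This proves (i).

In addition, \eqref{E:slope} now gives $-\nu_z\geq\delta$ on $\{z=\frac18\}$, and $-\nu_z=-\cos\theta\geq2\delta$ on $\partial\Sigma_t$. By \eqref{E:evolution} and the maximum principle, $-\nu_z\geq\delta$ on $\Sigma_t\cap\{z\leq\frac18\}$ for all $t<T$.

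\vspace{1ex}
\textit{Step 3: The convexity estimate fails.} In the region $\{z\leq\frac18\}$ we use a test function in the style of Ecker--Huisken \cite{Ecker-Huisken}:
\[
f=\frac Hw,\qquad w=-\nu_z-\frac\delta2\in\Big[\frac\delta2,1\Big].
\]
By \eqref{E:evolution} and Lemma \ref{L:N-H},
\begin{gather}
(D_t-\Delta)f-2\ip{\nabla\log w}{\nabla f}=-\frac{\delta}{2w}|A|^2f<0,\label{E:f-interior}\\
\nabla_Nf=-\beta\Big(k+\frac{\sin\theta}{w}\Big)f\qquad\text{along }\partial\Sigma_t .\label{E:f-boundary}
\end{gather}

Suppose that (ii) is false. Then for every $\epsilon_0>0$ there is $C(\epsilon_0)$ such that $\lambda_1\geq-\epsilon_0H-C(\epsilon_0)$. In particular $|A|$ is bounded by a multiple of $H+1$. So $H$ is unbounded as $t\to T$, and by Step 2 the function $f$ is unbounded on $\{z\leq\frac18\}$. Choose points $(x_i,t_i)$ with $t_i\to T$ and $f(x_i,t_i)\to\infty$, at which $f$ attains its maximum over $\{z\leq\frac18,\ T/2\leq t\leq t_i\}$. By \eqref{E:f-interior} and Step 2, $x_i\in\partial\Sigma_{t_i}$ for large $i$.

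We rescale parabolically about $(x_i,t_i)$ by the factor $H(x_i,t_i)$. The rescaled flows have uniformly bounded curvature in the past. A subsequence therefore converges smoothly, up to the boundary, to a capillary flow defined for $t\leq0$. By our assumption, the limit has $A\geq0$. On the limit, $f$ attains a positive maximum at the base point, which lies on the boundary. Near this point \eqref{E:f-interior} holds with strict inequality, so Hopf's boundary point lemma gives $\nabla_Nf>0$ there. But $\beta\geq0$, and so \eqref{E:f-boundary} gives $\nabla_Nf\leq0$. This contradiction proves (ii).
\end{proof}

\end{document}
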